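\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Dimension-free Cram\'er-type moderate deviations\\ for Hotelling's $T^2$ statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n^2$ be the self-normalized quadratic form of $n$ independent centered
random vectors in $\R^d$, where $d\ge2$ is arbitrary. We bound
$|\log\{\PP(R_n^2\ge x^2)/\PP(\chi_d^2\ge x^2)\}|$ by truncated moments of
one-dimensional projections. The constants are absolute, only second moments
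are assumed, and the bound carries over to the one- and two-sample Hotelling
statistics. For identically distributed observations whose standardized
projections have bounded third moments, the ratio of the tails tends to one when
\[
 d=o(n^{2/3}),\qquad
 0\le x\le\sqrt d+o\bigl(\min\{n^{1/6},\,(n/d)^{1/4},\,n/d^{3/2}\}\bigr),
\]
and the Berry--Esseen bound is $O(\sqrt{d/n}+d^{3/2}/n)$. For each $2<p\le3$,
we show that the range of $(n,d,x)$ obtained for $R_n^2$ under $p$th moments is
also necessary. The proof combines Stein's method with a power tilt and a
second leave-one-out expansion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Tests and confidence regions built on Hotelling's $T^2$ statistic are usually
referred to the chi-squared distribution. In simultaneous testing this is done
far in the tail, where the relevant quantity is the ratio of the true tail
probability to the chi-squared one. The dimension $d$ of the observations is
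often not small compared with the sample size $n$. One therefore wants to know
for which $n$, $d$ and thresholds $x^2$ this ratio is close to one, under moment
conditions as weak as those needed for Student's statistic.

In one dimension the answer is due to \citet{JSW}. For independent centered
variables $\xi_i$ with total variance one, they showed that the logarithm of the
ratio of the self-normalized tail to the normal tail is $O(\Delta)$, where
\[
 \Delta=(1+x)^2\sum_i\E\bigl[\xi_i^2\min\{1,(1+x)|\xi_i|\}\bigr],
\]
provided that $\Delta\le c(1+x)^2$ and $x^2\max_i\E\xi_i^2\le1$. The constants
are absolute, and $\Delta$ may be large.

The multivariate results concern a fixed dimension. \citet{DS} found the
logarithmic asymptotics of the tail. \citet{LS} proved that the ratio tends to
one for $x=o(n^{1/6})$ under $3+\delta$ moments and conjectured that three
moments suffice. The conjecture was proved by \citet{JLWZ} and by \citet{LSSX}.
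The latter paper is the closest to ours. For independent standardized vectors
and $2<p\le3$, its main theorem states that
\begin{equation}\label{eq:LSSX}
 \left|\frac{\PP(R_n^2\ge x^2)}{\PP(\chi_d^2\ge x^2)}-1\right|
 \le C_d(1+x)^p\sum_i\E|\xi_i|^p
 \quad\text{if}\quad (1+x)^p\sum_i\E|\xi_i|^p\le c_d,
\end{equation}
where $R_n^2$ is the self-normalized quadratic form and the dependence of
$c_d,C_d$ on $d$ is not specified.

We prove the analogue of the Jing--Shao--Wang theorem in every dimension, with
absolute constants and with no separate condition on the largest variance. To
describe it, suppose that the observations are i.i.d.\ and that every
standardized projection has third absolute moment at most $K$. Put
$r=\max\{x,\sqrt d\}$ and $z=1+(x-\sqrt d)_+$. Then
\begin{equation}\label{eq:intro}
 \left|\log\frac{\PP(R_n^2\ge x^2)}{\PP(\chi_d^2\ge x^2)}\right|
 \le C\left(\frac{Kz^2r}{\sqrt n}+\frac{K^2zr^3}{n}\right)
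\end{equation}
whenever the expression in parentheses is at most $cz^2$. The same holds for
Hotelling's statistic. In fixed dimension, \eqref{eq:intro} is valid up to a
constant multiple of $\sqrt n$, whereas \eqref{eq:LSSX} stops at order
$n^{1/6}$. The ratio tends to one for $x\le\sqrt d+o(n^{1/6})$ in all
dimensions $d\le n^{1/3}$, and in a shorter range for all $d=o(n^{2/3})$.

For sums normalized by the population covariance, Berry--Esseen bounds on balls
with explicit dependence on $d$ are given by \citet{Bentkus}, \citet{FK} and
\citet{NSSU}. For Hotelling's statistic, \citet{PZ} proved a central limit
theorem for independent coordinates and $d$ proportional to $n$. With normal
data the statistic is distributed as $n\chi_d^2/\chi_{n-d}^2$, so the
chi-squared calibration requires $d=o(n^{2/3})$; see \citet{HMZX} for thresholds
of this kind. Our Berry--Esseen bound shows that bounded third moments of the
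projections give the same range of dimensions as normality, with no further
assumption on the dependence between coordinates.

Both terms in \eqref{eq:intro} are needed. The first reflects a loss of variance
caused by observations of large leverage. The second reflects a bias caused by
skewness. We show that the approximation fails for some distribution as soon as
either term stays away from zero.

Section~\ref{sec:main} states the results, and Section~\ref{sec:app} applies
them to multiple testing. Section~\ref{sec:proof} proves the main results from
four lemmas, which are established in Section~\ref{sec:aux}.

\section{Main results}\label{sec:main}

Throughout, $d\ge2$, $Q_d(y)=\PP(\chi_d^2\ge y)$, and $c,C$ denote positive
absolute constants. A \emph{standardized array} is a family
$\xi_1,\ldots,\xi_n$ of independent centered random vectors in $\R^d$ with
$\sum_i\E\xi_i\xi_i^\top=I_d$. Let
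\begin{equation}\label{eq:R}
 S=\sum_i\xi_i,\qquad V=\sum_i\xi_i\xi_i^\top,\qquad
 R_n^2=\sup_{\theta\in\R^d}\sum_i\{2\theta\cdot\xi_i-(\theta\cdot\xi_i)^2\}.
\end{equation}
Thus $R_n^2=S^\top V^{-1}S$ when $V$ is invertible, and $R_n^2$ is unchanged by
invertible linear maps of the data. For $s>0$, define
\[
 \eta_i(s)=\sup_{|u|=1}\E\bigl[(u\cdot\xi_i)^2\min\{1,s|u\cdot\xi_i|\}\bigr],
 \qquad \eta(s)=\sum_i\eta_i(s).
\]
The function $\eta(s)$ is nondecreasing and $\eta(s)/s$ is nonincreasing. With a
threshold $x\ge0$ we associate
\begin{equation}\label{eq:par}
 r=\max\{x,\sqrt d\},\qquad z=1+r-\sqrt d,\qquad \eta=\eta(r),\qquad
 \eps=\eta+\frac{r\eta^2}{z}.
\end{equation}

\begin{theorem}\label{thm:main}
For every standardized array and every $x\ge0$ with $\eps\le c$,
\begin{equation}\label{eq:main}
 \left|\log\frac{\PP(R_n^2\ge x^2)}{Q_d(x^2)}\right|
 \le Cz^2\eps=C\,(z^2\eta+zr\eta^2).
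\end{equation}
\end{theorem}

For $x\ge\sqrt d$, the quantity $-\log Q_d(x^2)$ is of order $z^2$. The condition
$\eps\le c$ therefore asks only that the error be a small fraction of the main
term. If $\eta\le1$ and $2<p\le3$, then
$\eps\le z^2\eps\le2r^2\eta\le2r^p\sum_i\E|\xi_i|^p$, so Theorem~\ref{thm:main}
contains \eqref{eq:LSSX}.

We turn to the Hotelling statistics. Let $X_1,\ldots,X_n$ be independent with
common mean $\mu$ and positive definite average covariance matrix $\Sigma_X$.
Let $\bar X$ and $\widehat\Sigma_X$ be the sample mean and the centered sample
covariance matrix with divisor $n$. Write $\eta_X(\cdot)$ for the function
$\eta(\cdot)$ of the array $n^{-1/2}\Sigma_X^{-1/2}(X_i-\mu)$. The one-sample
statistic is
\[
 T^2_{H,n}=n(\bar X-\mu)^\top\widehat\Sigma_X^{-1}(\bar X-\mu).
\]
For two independent samples of this kind, with sizes $n_1,n_2$ and the same
mean, the two-sample statistic is
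\[
 T^2_{n_1,n_2}=(\bar X-\bar Y)^\top
 \bigl(\widehat\Sigma_X/n_1+\widehat\Sigma_Y/n_2\bigr)^{-1}(\bar X-\bar Y).
\]
Each statistic is taken to be zero if the matrix to be inverted is singular.

\begin{theorem}\label{thm:hot}
Theorem~\ref{thm:main} holds with $R_n^2$ replaced by
\textup{(i)} $T^2_{H,n}$, with $\eta(\cdot)=\eta_X(\cdot)$, or by
\textup{(ii)} $T^2_{n_1,n_2}$, with $\eta(\cdot)=\eta_X(\cdot)+\eta_Y(\cdot)$.
\end{theorem}

A uniform Berry--Esseen bound follows.

\begin{corollary}\label{cor:BE}
If $T^2$ is any of the three statistics above, then
\[
 \sup_{y\ge0}|\PP(T^2\ge y)-Q_d(y)|
 \le C\bigl\{\eta(\sqrt d)+\sqrt d\,\eta(\sqrt d)^2\bigr\}.
\]
\end{corollary}

For $2<p\le3$, let $\mathcal P_d(p,K)$ be the class of laws on $\R^d$ with mean
zero, covariance $I_d$ and $\sup_{|u|=1}\E|u\cdot X|^p\le K$. If
$\xi_i=X_i/\sqrt n$ for an i.i.d.\ sample from such a law, then
\begin{equation}\label{eq:iid}
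 \eta\le K\eta_*,\qquad\text{where }\eta_*=(r^2/n)^{(p-2)/2}.
\end{equation}
At $p=3$ this gives \eqref{eq:intro} and the Berry--Esseen bound
$C(K\sqrt{d/n}+K^2d^{3/2}/n)$. The next theorem shows that the resulting range
cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Fix $2<p\le3$ and $K\ge6$. Let $d=d_n\ge2$ and $\sqrt d\le x_n=o(\sqrt n)$, and
evaluate $r,z,\eta_*$ at $x_n$. Then
\begin{equation}\label{eq:unif}
 \sup_{\mathcal P_d(p,K)}\ \sup_{0\le x\le x_n}
 \left|\frac{\PP(R_n^2\ge x^2)}{Q_d(x^2)}-1\right|\longrightarrow0
\end{equation}
if and only if $z^2\eta_*+zr\eta_*^2\to0$.
\end{theorem}

For $x_n=\sqrt d$ the condition is $d=o(n^{(2p-4)/(2p-3)})$. For $p=3$ it is
$z=o(\min\{n^{1/6},(n/d)^{1/4},n/d^{3/2}\})$.

\section{Applications}\label{sec:app}

Consider $N$ one-sample problems, each with $n$ i.i.d.\ observations in $\R^d$.
The dependence between problems is arbitrary. Suppose that under each true null
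hypothesis the standardized law lies in $\mathcal P_d(3,K)$. The Bonferroni
procedure at level $a\in(0,1)$ rejects when Hotelling's statistic is at least
$x^2$, where $Q_d(x^2)=a/N$.

\begin{corollary}
Let $\ell=1+\log(N/a)$ and
$\delta=K\ell\sqrt{(d+\ell)/n}+K^2\sqrt\ell\,(d+\ell)^{3/2}/n$. If
$\delta\le c$, the family-wise error rate is at most $a(1+C\delta)$.
\end{corollary}

\begin{proof}
By \eqref{eq:Q} below, $z\le C\sqrt\ell$. Hence $r\le C\sqrt{d+\ell}$ and
$z^2\eps\le C\delta$. Apply Theorem~\ref{thm:hot} and the union bound.
\end{proof}

The same bound holds for $R_n^2$. It thus applies to the paired covariance tests
of \citet[Section~3]{LSSX}, and lets the number of markers grow with $n$.

\section{Proof of the main results}\label{sec:proof}

As in \citet{LSSX}, we use a Stein equation for the chi-squared law together
with deletion of observations. Their expansion requires $V$ to be close to $I_d$
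in Frobenius norm, which fails in our range of dimensions. We use only a lower
bound on $V$ and exact rank-one identities. We reach the tail by weighting the
law of $R_n^2$ with a power of $R_n^2$. This weighting changes the Stein operator
of $\chi_d^2$ into that of a chi-squared law with more degrees of freedom.

Write $W=R_n^2$, $y=x^2$, $\eta_i=\eta_i(r)$,
$\sigma_i^2=\|\E\xi_i\xi_i^\top\|_{\rm op}$ and $\omega=z/r$. Then
\begin{equation}\label{eq:omega}
 d^{-1/2}\le\omega\le1,\qquad (z-1)r\le r^2-d\le2zr,\qquad
 \omega\eps=\eta(\omega+\eta).
\end{equation}
For $|u|=1$ and $0<s\le1/r$, the definition of $\eta_i$ gives
\begin{equation}\label{eq:lind}
 \E[(u\cdot\xi_i)^2;|u\cdot\xi_i|>s]\le\frac{\eta_i}{rs},
 \qquad\text{and so}\qquad \sigma_i^2\le s^2+\frac{\eta_i}{rs}.
\end{equation}

Let $\gamma_t$ be the density of $\chi_t^2$, $t\ge2$. It is log-concave, at most
$C/\sqrt t$ everywhere, and at least $c/\sqrt t$ on $[t-\sqrt t,t+3\sqrt t]$.
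Also
\begin{equation}\label{eq:gamma}
 (2w\gamma_t(w))'=(t-w)\gamma_t(w).
\end{equation}
The hazard rate $\gamma_d/Q_d$ is nondecreasing and at most $1/2$. At $r^2$ it
is of order $\omega$. Indeed, $-(\log\gamma_d)'\le C\omega$ on
$[r^2,r^2+1/\omega]$ gives the upper bound, while \eqref{eq:gamma} and
monotonicity give the lower bounds $(r^2-d)/(2r^2)$ and $c/\sqrt d$. These facts
and Gaussian concentration give, for $v\ge0$,
\begin{equation}\label{eq:Q}
 Q_d(y-v)\le e^{C\omega v}Q_d(y),\qquad
 \max\{e^{-r^2/2},e^{-Cz^2}\}\le Q_d(y)\le e^{-(z-1)^2/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the constant in the condition $\eps\le c$ as small as needed. Until
Step~5 we also assume that
\begin{equation}\label{eq:A}
 zr\max_i\sigma_i^2\le1.
\end{equation}
A subscript $J\subset\{1,\ldots,n\}$ on $S,V,W$ means that the observations with
indices in $J$ are deleted. We write $i$ for $\{i\}$ and omit an empty $J$. Put
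$\tau=8\eta/r$ and
\[
 \lambda_J=\inf_{|u|=1}\sum_{i\notin J}\min\{(u\cdot\xi_i)^2,\tau^2\},\qquad
 \G_J=\{\lambda_J\ge\tfrac14\},\qquad
 \kappa_J=\min\{1,8(\lambda_J-\tfrac12)_+\}.
\]
On $\G_J$ we have $V_J\succeq I_d/4$.

\begin{lemma}\label{lem:good}
For any standardized array with $\eta\le c$, whether or not \eqref{eq:A} holds,
\[
 n\ge cr^2/\eta^2,\qquad \PP(\lambda<3/4)\le e^{-cr^2/\eta^2},\qquad
 \E[e^{W_J/36};\G_J]\le e^d\quad\text{for all }J.
\]
\end{lemma}

Call an integer $\alpha\ge0$ \emph{admissible} if $t=d+2\alpha\le r^2+zr$. For
such $\alpha$, put
\[
 g(w)=\max\{w,t/8\}^\alpha,\qquad \mu_\alpha=\E[W^\alpha\kappa],\qquad
 M=\mu_\alpha+(t/8)^\alpha.
\]
By \eqref{eq:omega}, $t\le2r^2$, $2\alpha\le3zr$ and $2\alpha/t\le3\omega$. In
particular $0\le g'\le12\omega g$. The following estimate is the core of the
proof.

\begin{lemma}\label{lem:stein}
Let $\alpha$ be admissible and let $I$ be an interval of length $\eta$ with left
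endpoint in $[0,2t]$. Suppose that $f'$ is locally Lipschitz on $[0,\infty)$ and
\[
 |f|\le g,\qquad |f'|\le\omega g,\qquad |f''|\le\omega(1+\eta^{-1}\one_I)g.
\]
Then $\bigl|\E[\{(W-d)f(W)-2Wf'(W)\}\kappa]\bigr|\le Ct\omega\eps M$.
\end{lemma}

\emph{Step 1: moments.}
Let $\nu_\alpha=\E(\chi_d^2)^\alpha=\prod_{j<\alpha}(d+2j)$. Since
$d+2j\ge t(j+1)/(\alpha+1)$, we have $\nu_\alpha\ge(t/e)^\alpha$.
Lemma~\ref{lem:stein}, applied to a constant multiple of $w^\alpha$, gives
$|\mu_{\alpha+1}-t\mu_\alpha|\le Ct\omega\eps M$. Suppose that
$\mu_\alpha\ge2^{-\alpha-1}\nu_\alpha$. Then $M\le3\mu_\alpha$, so
\[
 |\mu_{\alpha+1}/(t\mu_\alpha)-1|\le C\omega\eps\le1/2,
\]
and the supposition holds for $\alpha+1$. It holds for $\alpha=0$ because
$\mu_0\ge1-\eta$ by Lemma~\ref{lem:good}. Hence, for every admissible $\alpha$,
\begin{equation}\label{eq:mom}
 M\le3\mu_\alpha,\qquad
 |\log(\mu_\alpha/\nu_\alpha)|\le C(\eta+\alpha\omega\eps)\le Cz^2\eps.
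\end{equation}

\emph{Step 2: the tilted law.}
Define $d\PP_\alpha=\mu_\alpha^{-1}W^\alpha\kappa\,d\PP$. If $|F|\le1$,
$|F'|\le\omega$ and $|F''|\le\omega(1+\eta^{-1}\one_I)$, then
Lemma~\ref{lem:stein} applies to a constant multiple of $w^\alpha F(w)$ and
gives
\begin{equation}\label{eq:tilt}
 |\E_\alpha\{(W-t)F(W)-2WF'(W)\}|\le Ct\omega\eps.
\end{equation}

\begin{lemma}\label{lem:sol}
Let $t\ge2$ and $0<y_0\le t/2$. Let $H:[0,\infty)\to[0,1]$ be Lipschitz and
constant on $[0,y_0]$. The equation $(w-t)F-2wF'=H-\E H(\chi_t^2)$ has a
solution with
\[
 |F|\le\frac C{\sqrt t+|w-t|},\qquad |F'|\le\frac C{w\vee y_0},\qquad
 |F''|\le\frac{C(t+w)}{(w\vee y_0)^2}+\frac{C|H'|}{w}.
\]
\end{lemma}

If $H$ vanishes on $[0,t/8]$ and $|H'|\le1+\eta^{-1}\one_I$, we may use a constant
multiple of $\sqrt t\,F$ in \eqref{eq:tilt}. Therefore
\begin{equation}\label{eq:H}
 |\E_\alpha H(W)-\E H(\chi_t^2)|\le Cz\eps.
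\end{equation}

Now let $x\ge\sqrt d/2$ and $\alpha=\lfloor(r^2-d)/2\rfloor$. Put
$H_0(w)=(y/w)^\alpha\one\{w\ge y\}$. Multiplying $\min\{1,(y/w)^\alpha\}$ by a
linear ramp on $[y-\eta,y]$ or on $[y,y+\eta]$ gives an upper and a lower bound
for $H_0$. Both satisfy \eqref{eq:H}, and their means under $\chi_t^2$ differ by
at most $C\eta$. So \eqref{eq:H} holds for $H_0$. Since $H_0\ge e^{-1}$ on
$[r^2,r^2+1/\omega]$, we have $\E H_0(\chi_t^2)\ge c/z$. Moreover,
\[
 \E_\alpha H_0(W)=\frac{y^\alpha\E[\kappa;W\ge y]}{\mu_\alpha},\qquad
 \E H_0(\chi_t^2)=\frac{y^\alpha Q_d(y)}{\nu_\alpha}.
\]
Lemma~\ref{lem:good} and \eqref{eq:Q} give $\PP(\kappa<1)\le\eta Q_d(y)$. Thus
\[
 \frac{\PP(W\ge y)}{Q_d(y)}=\frac{\mu_\alpha}{\nu_\alpha}\{1+O(z^2\eps)\}+O(\eta).
\]
By \eqref{eq:mom}, this proves the upper bound on $\PP(W\ge y)$ in
\eqref{eq:main}. It also proves the lower bound when $z^2\eps\le c_1$, for a
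small absolute constant $c_1$.

\emph{Step 3: the lower bound when $z^2\eps>c_1$.}
Since $\eps$ is small, we now have $z\ge8$ and $y=r^2$. Let $\ell=Azr\eps$, where
$A\ge1/c_1$ is a constant chosen below. Then $\ell\ge r/z\ge1$. Choose $\alpha$
with $y+\ell\le t\le y+3\ell$. It is admissible once $3A\eps\le1$. We claim that
\begin{equation}\label{eq:window}
 \PP_\alpha(|W-t|\le\ell)\ge c\min\{1,\ell/r\}\ge c/z.
\end{equation}
Using $F(w)=(w-t)/\sqrt{(w-t)^2+t}$ in \eqref{eq:tilt} gives
$\E_\alpha|W-t|\le C(r+\ell/A)$. For a large constant $B$ and $A\ge B$, Markov's
inequality proves \eqref{eq:window} when $\ell\ge Br$. When $\ell<Br$, take
$H(w)=(1-|w-t|/\ell)_+$ in \eqref{eq:H}. Its mean under $\chi_t^2$ is at least
$c\ell/(Br)$, and the error is at most $C\ell/(Ar)$. This proves
\eqref{eq:window} if $A$ is a large multiple of $B$.

It follows that $\PP(W\ge y)\ge c\mu_\alpha(y+4\ell)^{-\alpha}/z$. On the other
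hand, $\alpha-1\ge zr/4$, so
\[
 Q_d(y)=\nu_\alpha\int_y^\infty w^{-\alpha}\gamma_t(w)\,dw
 \le C\nu_\alpha y^{-\alpha}/z.
\]
By \eqref{eq:mom}, the ratio of the tails is at least
$c\exp(-Cz^2\eps-4\alpha\ell/y)\ge c\exp(-Cz^2\eps)$. The factor $c$ is absorbed
into the exponent because $z^2\eps>c_1$.

\emph{Step 4: small thresholds.}
For $x\le\sqrt d/2$ we have $z=1$ and $Q_d(y)\ge c$. The next lemma therefore
completes the proof under \eqref{eq:A}.

\begin{lemma}\label{lem:small}
Under \eqref{eq:A}, $|\PP(W\ge x^2)-Q_d(x^2)|\le C\eps$ for $0\le x\le\sqrt d$.
\end{lemma}

\emph{Step 5: removal of \eqref{eq:A}.}
Let $\B=\{i:zr\sigma_i^2>1/5\}$ and suppose that $k=|\B|\ge1$. Taking
$s=1/(4r)$ in \eqref{eq:lind} gives $\sigma_i^2\le6\eta_i$ for $i\in\B$. Hence
\[
 \sum_{i\in\B}\sigma_i^2\le6\eta\le\tfrac12,\qquad k\le30zr\eta.
\]
Project the remaining observations on any subspace of dimension $d'\ge2$ and
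standardize them. This multiplies $\eta(\cdot)$ by at most $3$ and each
$\sigma_i^2$ by at most $2$. Let $x'$ be a threshold such that
$r'=\max\{x',\sqrt{d'}\}$ satisfies $|r'-r|+\sqrt d-\sqrt{d'}\le z/2$. Then the
new array satisfies \eqref{eq:A} at $x'$, so its tail at $x'^2$ is within a factor
$e^{Cz^2\eps}$ of $Q_{d'}(x'^2)$. Each pair $(d',x')$ used below is of this kind,
because $\eta$ is small.

Each summand in \eqref{eq:R} is at most one, so $W\le W_\B+k$. By \eqref{eq:Q},
\[
 \PP(W\ge y)\le e^{Cz^2\eps}Q_d(y-k)\le e^{Cz^2\eps+C\omega k}Q_d(y).
\]
This is the required upper bound, since $\omega k\le30z^2\eta$.

For the lower bound, first let $\omega\le c_2$, a small absolute constant. Then
$r\le2\sqrt d$ and $k\le d/3$. Condition on $(\xi_i)_{i\in\B}$, and restrict
$\theta$ in \eqref{eq:R} to a subspace of dimension $d-k$ orthogonal to these
vectors. This gives $\PP(W\ge y)\ge e^{-Cz^2\eps}Q_{d-k}(y)$. That suffices,
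because \eqref{eq:Q} in dimension $d-k$ yields
\[
 Q_d(y)=\E Q_{d-k}(y-\chi_k^2)\le Q_{d-k}(y)\,\E e^{C\omega\chi_k^2}
 \le e^{C\omega k}Q_{d-k}(y).
\]
Finally let $\omega>c_2$. Then $c\le r^2\eta\le Cz^2\eps$, since $k\ge1$. By
Lemma~\ref{lem:good} for the reduced array, the event
$\{V_\B\succeq I_d/8,\ W_\B\le108r^2\}$ fails with probability at most
$e^{-r^2}/2$. On this event, put $\theta=V_\B^{-1}S_\B$ in \eqref{eq:R} and use
$2a-a^2\ge-1-2a^2$. Markov's inequality shows that, with conditional probability
at least $1/2$,
\[
 W\ge W_\B-k-2\sum_{i\in\B}(\theta\cdot\xi_i)^2\ge W_\B-Cr^2\eta.
\]
Also $\PP(W_\B\ge y+Cr^2\eta)\ge e^{-Cz^2\eps}Q_d(y)\ge e^{-r^2}$. Hence
$\PP(W\ge y)\ge\frac14e^{-Cz^2\eps}Q_d(y)$, and the factor $1/4$ is absorbed into
the exponent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hot}]
We use the sign-reversal comparison of \citet{LSSX}. In case (ii), put
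$D=\Sigma_X/n_1+\Sigma_Y/n_2$. The vectors $D^{-1/2}(X_i-\mu)/n_1$ and
$-D^{-1/2}(Y_j-\mu)/n_2$ together form a standardized array. They are images of
the two standardized samples under contractions, so their function $\eta(\cdot)$
is at most $\eta_X(\cdot)+\eta_Y(\cdot)$. Let $S^X,S^Y$ be the sums of the two
groups. Let $W^-$ be the statistic \eqref{eq:R} with the signs of the second
group reversed, and let $n_0=n_1\wedge n_2$. The Hotelling statistic is
$T^2=S^\top\widehat V^{-1}S$, where, for invertible $V$,
\[
 0\preceq V-\widehat V=\frac{S^X(S^X)^\top}{n_1}+\frac{S^Y(S^Y)^\top}{n_2}
 \preceq\frac{W+W^-}{2n_0}\,V.
\]
In case (i) the same holds with $S^Y=0$, $W^-=W$ and $n_0=n$.

Let $v=36\{2r^2+\log(8/\eta)\}$ and $\delta=v/n_0$. By Lemma~\ref{lem:good}, we
have $V\succ0$ and $W\vee W^-\le v$ outside an event of probability
$\eta e^{-r^2}$. The same lemma gives $n_0\ge cr^2/\eta^2$, so
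$\delta\le C(\eta^2+\eta/r^2)\le C\omega\eps$. Thus $W\le T^2\le W/(1-\delta)$
outside that event, and
\[
 \PP(W\ge y)-\eta e^{-r^2}\le\PP(T^2\ge y)
 \le\PP(W\ge(1-\delta)y)+\eta e^{-r^2}.
\]
Since $\delta r\le z/2$, Theorem~\ref{thm:main} applies at both thresholds. In
particular $\PP(W\ge y)\ge e^{-r^2}$. The result follows from \eqref{eq:Q},
because $\omega\delta y\le Cz^2\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BE}]
Let $\eps_0=\eta(\sqrt d)+\sqrt d\,\eta(\sqrt d)^2$, which we may assume small.
Since $r\le z\sqrt d$, we have $\eta\le z\eta(\sqrt d)$ and $\eps\le z^2\eps_0$.
For $z\le z_0=(c/\eps_0)^{1/4}$, the theorems and \eqref{eq:Q} bound the
difference by $Cz^4\eps_0e^{-(z-1)^2/2}\le C\eps_0$. At $z=z_0$ both tails are at
most $C\eps_0$, and monotonicity covers the larger thresholds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sufficiency follows from Theorem~\ref{thm:main} and \eqref{eq:iid}. For
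necessity, suppose that \eqref{eq:unif} holds and the condition fails. Along a
subsequence, one of the two cases below occurs for some $a>0$. Note that
$\eta_*\to0$. Put
\[
 L=\sqrt n/r,\qquad \pi=L^{-p},\qquad k=n\pi=r^2\eta_*,
\]
so that $\pi L^2=\eta_*$. The letter $G$ denotes a standard normal vector. For
large $n$, the three laws used below lie in $\mathcal P_d(p,6)$, because
$\pi L^p=1$. Recall that $W=\one^\top P\one$, where $P$ is the orthogonal
projection onto the column space of the $n\times d$ matrix with rows $\xi_i$.

\emph{Case 1: $z^2\eta_*\ge a$.} Then $z\to\infty$ and $k\ge a$. With
probability $\pi$ let $X=LG$, and call the observation large. Otherwise let $X$
be the multiple of $G$ that makes the covariance $I_d$. For a fixed $B\ge2$, put
$\rho=\sqrt d+(z-1)/B$ and $s=1-d/\rho^2$. Integrating \eqref{eq:unif} gives
$\E e^{s(W\wedge r^2)/2}\sim\E e^{s(\chi_d^2\wedge r^2)/2}$. Eventually
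$\sqrt d\,(r/\rho-1)\ge B/4$, so by \eqref{eq:Q},
\begin{equation}\label{eq:mgf}
 \liminf\,(1-s)^{d/2}\E e^{sW/2}
 \ge\liminf\PP(\chi_d^2\le dr^2/\rho^2)\ge1-e^{-B^2/32}.
\end{equation}

By symmetry, $W$ has the law of $|P\mathsf s|^2$, where $\mathsf s$ is an
independent vector of random signs. Write
$e^{s|P\mathsf s|^2/2}=\E_G\exp(\sqrt s\,\mathsf s\cdot PG)$ and average over
$\mathsf s$. The inequality $\cosh u\le\exp\{u^2/2-c(u^4\wedge1)\}$ and a change
of Gaussian measure give
\[
 (1-s)^{d/2}\E e^{sW/2}\le\E e^{-cY},\qquad
 Y=\sum_i(u_i^4\wedge1),\qquad u=\sqrt{s/(1-s)}\,PG.
\]
We have $P_{ii}\ge|\xi_i|^4/(|\xi_i|^4+\xi_i^\top V_i\xi_i)$ and
$\E V_i\preceq I_d$. A large observation therefore satisfies
$P_{ii}\ge d/(3r^2)$ with probability at least $c$. The number $N$ of large
observations with this property has $\E N\ge ck$ and $\E N^2\le k+k^2$. By the
Paley--Zygmund inequality, $\PP(N\ge ck)\ge c_a$, where $c_a>0$ depends only on
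$a$. For these $N$ indices,
\[
 \operatorname{Var}(u_i\mid P)\ge\frac{\rho^2-d}{3r^2}\ge\frac{z-1}{3B^2r}.
\]
Hence $\E(Y\mid P)\ge caB^{-4}$ with probability at least $c_a$. Given $P$, each
term of $Y$ has comparable $L^1$ and $L^2$ norms, and by Minkowski's inequality so
does $Y$. A second use of the Paley--Zygmund inequality gives
$\E e^{-cY}\le1-c_aB^{-4}$. This contradicts \eqref{eq:mgf} for large $B$.

\emph{Case 2: $z^2\eta_*\to0$ and $zr\eta_*^2\ge a$.} Then $r\eta_*/z\to\infty$,
so $r\sim\sqrt d\to\infty$. Put $\delta=(k/r)^2=r^2\eta_*^2$. We have
$\delta/z^2\to\infty$, $\omega\delta\ge a$, and eventually $\delta\le k\le d$.
In $\R\times\R^{d-1}$, let $X=L(1,G)$ with probability $\pi$ and $X=L(-1,0)$ with
probability $\pi$. Otherwise let $X$ be centered normal, with the diagonal
covariance that makes the total covariance $I_d$. Let $I_1,I_2$ be the sets of
indices of the first two types. A prime will refer to the last $d-1$
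coordinates, and $\mathsf y$ is the first column of the data matrix. Then
\begin{equation}\label{eq:schur}
 W-W'=\frac{\{\mathsf y^\top(I-P')\one\}^2}{\mathsf y^\top(I-P')\mathsf y},\qquad
 r\,\mathsf y^\top(I-P')\one=|I_1|-|I_2|-\sum_{i\in I_1}(P'\one)_i+rZ.
\end{equation}
Given the types and the $\xi_i'$, the variable $Z$ is centered normal with
variance at most one.

We use two standard facts \citep[Theorems~4.4.5 and~6.2.1]{V}. An $m\times d$
standard Gaussian matrix has norm at most $C(\sqrt m+\sqrt d)$ with probability
at least $1-2e^{-d}$. For independent signs, the Hanson--Wright inequality states
that
\[
 \PP(|\mathsf s^\top A\mathsf s-\operatorname{tr}A|>v)
 \le2\exp\bigl(-c\min\{v^2/\|A\|_{\rm F}^2,\ v/\|A\|_{\rm op}\}\bigr).
\]
By the first fact and binomial and chi-squared tail bounds, outside an event of
probability $Ce^{-ck}$ we have $|I_1|\le2k$, $|\mathsf y|^2\le2$,
$\|V'\|_{\rm op}\le C$ and $\sum_{I_1}|\xi_i'|^2\ge k/4$. Then
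$\sum_{I_1}P'_{ii}\ge4c_3k$ for an absolute constant $c_3\in(0,1)$. The signs of
the $\xi_i'$ may be randomized without changing the law. Apply the Hanson--Wright
inequality to $A=\operatorname{diag}(\one_{I_1})P'$, for which
$\|A\|_{\rm F}^2\le|I_1|$ and $\|A\|_{\rm op}\le1$. Together with binomial and
normal tail bounds, it shows that outside an event of probability
$Ce^{-c\delta}$, each of
\[
 \Bigl|\sum_{i\in I_1}\{(P'\one)_i-P'_{ii}\}\Bigr|,\qquad
 \bigl||I_1|-|I_2|\bigr|,\qquad r|Z|
\]
is at most $c_3k$. By \eqref{eq:schur}, we then have $W\ge W'+c_3^2\delta/2$.

Let $\widetilde W$ be the statistic obtained when the first coordinate of $X$ is
replaced by an independent standard normal variable. The first identity in
\eqref{eq:schur} gives $\widetilde W\le W'+c_3^2\delta/4$ outside an event of
probability $Ce^{-c\delta}$. With $v=c_3^2\delta/4$, we obtain
\[
 \PP(W\ge r^2)\ge\PP(\widetilde W\ge r^2-v)-Ce^{-c\delta}.
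\]
The last term is $o(Q_d(r^2))$ by \eqref{eq:Q}. So \eqref{eq:unif}, applied to
both laws, gives $Q_d(r^2-v)/Q_d(r^2)\to1$. But
$\gamma_d\ge c\gamma_d(r^2)\ge c\omega Q_d(r^2)$ on $[r^2-1/\omega,r^2]$, so this
ratio is at least $1+c\min\{1,a\}$. This is a contradiction.
\end{proof}

\section{Auxiliary proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
By \eqref{eq:lind}, $\sum_i\E\min\{(u\cdot\xi_i)^2,\tau^2\}\ge7/8$ for $|u|=1$.
Hence $n\tau^2\ge7/8$, which is the first claim.

The second claim is proved by the truncation method for the smallest
eigenvalue; compare \citet{KM}. Let $Z$ be the supremum, over unit vectors $u$, of
the mean of $\sum_i\min\{(u\cdot\xi_i)^2,\tau^2\}$ minus its value. Then
$\lambda\ge7/8-Z$. The function $s\mapsto s^2\wedge\tau^2$ is $2\tau$-Lipschitz,
so symmetrization and contraction give $\E Z\le4\tau\sqrt d\le32\eta$. We now use
\citet[Theorem~1.1]{KR}: a countable supremum $Z'$ of sums of independent centered
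variables in $[-1,1]$, each sum having variance at most $v$, satisfies
\[
 \PP(Z'\ge\E Z'+s)\le\exp\{-s^2/(2v+4\E Z'+3s)\}.
\]
With $Z'=Z/\tau^2$, $v=\tau^{-2}$ and $s=\tau^{-2}/16$, this gives
$\PP(Z>1/8)\le e^{-c/\tau^2}$.

For the third claim we use the method of mixtures \citep{dlPLS}. From
$e^{s-s^2/2}\le1+s+s^2/2$ we get
$\E\exp(\theta\cdot S_J-\theta^\top V_J\theta/2)\le e^{|\theta|^2/2}$. Put
$A=V_J+2I_d$. Integration against $e^{-|\theta|^2}d\theta$ gives
$\E[(\det A)^{-1/2}\exp(S_J^\top A^{-1}S_J/2)]\le1$. Also
$\det A\le2^d\prod_i(1+|\xi_i|^2/2)$, so $\E\det A\le2^de^{d/2}$. The
Cauchy--Schwarz inequality yields $\E\exp(S_J^\top A^{-1}S_J/4)\le e^d$. On $\G_J$
we have $A\preceq9V_J$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sol}]
Put $\bar H=H-\E H(\chi_t^2)$. By \eqref{eq:gamma}, a solution is given by
\[
 2w\gamma_t(w)F(w)=-\int_0^w\bar H\gamma_t=\int_w^\infty\bar H\gamma_t.
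\]
Equation \eqref{eq:gamma} bounds $\int_0^w\gamma_t$ for $w<t$, and
$\int_w^\infty\gamma_t$ for $w>t$, by $2w\gamma_t(w)/|w-t|$. For
$|w-t|\le\sqrt t$ we have $w\gamma_t(w)\ge c\sqrt t$. This proves the bound on
$F$. For $w\ge y_0$, the other two bounds follow from the equation and from its
derivative, $2wF''=F+(w-t-2)F'-H'$. For $w\le y_0$,
\[
 F(w)=-\tfrac12\bar H(0)\int_0^1u^{t/2-1}e^{w(1-u)/2}\,du.
\]
Since $e^{w(1-u)/2}\le u^{-t/4}$ there, both $|F'|$ and $|F''|$ are at most $2/t$.
\end{proof}

We now prepare the proof of Lemma~\ref{lem:stein}. Assume \eqref{eq:A} and
$\eps\le c$, and fix an admissible $\alpha$. Put $m(s)=\min\{1,|s|\}$,
$\phi(s)=s^2m(s)$, $U_J=1+\sqrt{W_J/t}$ and $g_J=g(W_J)$.

\begin{lemma}\label{lem:mom}
Let $\vartheta,u,u'\in\R^d$, $Y=|\vartheta\cdot\xi_i|+|\xi_i|$ and
$L=(1+|\vartheta|/\sqrt t)^3$. Then
\begin{gather*}
 \E\phi(Y)\le CLt\eta_i,\qquad
 \E[|u\cdot\xi_i|\,m(Y)^2]\le CL\sqrt t\,\eta_i|u|,\\
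 \E[|u\cdot\xi_i||u'\cdot\xi_i|\,m(Y)]\le CL\eta_i|u||u'|.
\end{gather*}
\end{lemma}

\begin{proof}
For a unit vector $e$, we have $\E\phi(\sqrt t\,e\cdot\xi_i)\le2t\eta_i$. Also
$\phi(bs)\le b^3\phi(s)$ for $b\ge1$. If $e$ is uniform on the sphere, then
$\sqrt d\,|e\cdot\xi_i|\ge|\xi_i|/2$ with conditional probability at least $c$.
Averaging over $e$ gives $\E\phi(|\xi_i|)\le Ct\eta_i$, and the first bound
follows. For the other two, scale $u,u'$ to length $\sqrt t$. For nonnegative
$Y_1,Y_2$, both $Y_1m(Y)^2$ and $Y_1Y_2m(Y)$ are at most
$\phi(\max\{Y_1,Y_2,Y\})$.
\end{proof}

\begin{lemma}\label{lem:del}
For $|J|\le2$,
\[
 \E[U_J^6g_J;\G_J]\le CM,\qquad \E[U_J^6g_J;\G_J,\lambda_J<5/8]\le\eta M.
\]
\end{lemma}

\begin{proof}
Since $\alpha\le t/2$, we have $(U_J^6g_J)^2\le(t/8)^{2\alpha}e^{Ct+W_J/36}$. By
Lemma~\ref{lem:good} and the Cauchy--Schwarz inequality,
\[
 \E[U_J^6g_J;E]\le Me^{Ct}\PP(E)^{1/2}\qquad\text{for every event }E\subset\G_J.
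\]
As $\lambda_J<5/8$ implies $\lambda<3/4$, the second bound follows. In the same
way, the event $\{W_J>Bt\}$ contributes at most $M$ to the first expectation if $B$
is a large constant.

On $\G_J\cap\{W_J\le Bt\}$, the vector $\vartheta=V_J^{-1}S_J$ has
$|\vartheta|^2\le4Bt$. By \eqref{eq:R},
$W\ge W_J-2-2\sum_{j\in J}(\vartheta\cdot\xi_j)^2$. By \eqref{eq:A}, the sum has
conditional mean at most $C/\omega$. Since $g'\le12\omega g$, we get
$g(W)\ge cg_J$ with conditional probability at least $1/2$. This event therefore
contributes at most $C\,\E[g(W);\G]$. Finally,
$\E[g(W);\G]\le\E[g(W)\kappa]+\eta M\le2M$ by the second bound.
\end{proof}

On $\{\kappa>0\}$, all the events $\G_J$ with $|J|\le2$ occur, and
\begin{equation}\label{eq:kappa}
 0\le\kappa-\kappa_j\le8m(|\xi_j|)^2\,\one\{\tfrac14\le\lambda_j<\tfrac58\}.
\end{equation}
On this event let $\theta_J=V_J^{-1}S_J$, so that $|\theta_J|\le2\sqrt{W_J}$. Define
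\begin{gather*}
 a_j=\xi_j\cdot\theta_j,\qquad q_j=\xi_j^\top V_j^{-1}\xi_j,\qquad
 h_j=\frac{q_j}{1+q_j},\qquad \tilde a_j=(1-h_j)a_j,\\
 b_j=\xi_j\cdot\theta,\qquad \zeta_j=V^{-1}\xi_j,\qquad D_j=W-W_j.
\end{gather*}
The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
\begin{gathered}
 \zeta_j=(1-h_j)V_j^{-1}\xi_j,\qquad
 V_j^{-1}-V^{-1}=(1+q_j)\zeta_j\zeta_j^\top,\qquad
 \theta-\theta_j=(1-a_j)\zeta_j,\\
 b_j=\tilde a_j+h_j,\qquad
 D_j=1-(1-a_j)^2(1-h_j)=2b_j-h_j-a_j\tilde a_j.
\end{gathered}
\end{equation}
Since $h_j=\xi_j^\top V^{-1}\xi_j$, we also have
\begin{equation}\label{eq:sums}
 \sum_jb_j=\sum_jb_j^2=W,\qquad \sum_jh_j=d,\qquad
 \sum_j\zeta_j=\theta,\qquad \sum_j\zeta_j\zeta_j^\top=V^{-1}.
\end{equation}
Moreover $h_j\le4m(|\xi_j|)^2$, $|\zeta_j|^2\le4h_j$ and $b_j^2\le h_jW$. Because
$D_j\le1$, we always have $g(W)\le Cg_j$ and $U\le2U_j$. If $|a_j|\le1$, then in
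addition
\begin{equation}\label{eq:smalla}
 |D_j|\le\min\{3,h_j+3|a_j|\},\qquad |a_j|+|D_j|\le C(|b_j|+h_j),\qquad
 g_j\le Cg(W).
\end{equation}
All of these relations also hold for a sample from which one observation has
already been deleted.

We will repeatedly integrate out one observation by Lemma~\ref{lem:mom} and then
apply Lemma~\ref{lem:del}. For example,
\begin{equation}\label{eq:basic}
 \E[\phi(|a_j|+|\xi_j|)U_j^3g_j;\G_j]\le Ct\eta_jM.
\end{equation}
This gives errors of total size $t\eta M$, whereas Lemma~\ref{lem:stein} needs a
further factor $\omega+\eta$. The next lemma obtains this factor by deleting a
second observation. In fixed dimension, \citet{WZ} also study the bias of $W$ by
deleting two observations.

\begin{lemma}\label{lem:second}
Let $f$ be locally Lipschitz with $|f|\le g$ and $|f'|\le12\omega g$. Let
$\psi(a,q)$ be one of the functions
\[
 \psi_1=\frac q{1+q},\qquad
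 \psi_2=\operatorname{sgn}(a)\min\Bigl\{1,\ \omega\Bigl(\frac{a^2}{1+q}-1\Bigr)_+\Bigr\}.
\]
Then $|\E[a_i\psi(a_i,q_i)f(W_i)\kappa_i]|\le Ct\eta_i(\omega+\eta)M$.
\end{lemma}

\begin{proof}
Both functions are Lipschitz and satisfy
\begin{equation}\label{eq:psi}
 |\psi|\le\frac q{1+q}+\one\{|a|>1\},\qquad
 |\partial_q\psi|\le\frac C{1+q},\qquad
 |\partial_a\psi|\le C\min\Bigl\{\frac{\omega|a|}{1+q},\ m(a)\Bigr\}.
\end{equation}
Write $v=\xi_i$, and $\E_v$ for expectation over $v$. In this proof and the next,
the sample is $(\xi_j)_{j\ne i}$ and the deletion of $i$ is not displayed. Thus
$W,\theta,\kappa$ refer to this sample, and a subscript $j$ deletes $j$ as well.
We abbreviate $f(W),f(W_j),g(W)$ by $f,f_j,g$.

Put $a=v\cdot\theta$, $q=v^\top V^{-1}v$ and $\Lambda=\E_v[v\psi(a,q)]$. Define
$a^\circ,q^\circ,\Lambda_j$ in the same way from $\theta_j,V_j$. By
\eqref{eq:psi} and Lemma~\ref{lem:mom},
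\[
 |\Lambda|\le CU^3\sqrt t\,\eta_i,\qquad |\Lambda_j|\le CU_j^3\sqrt t\,\eta_i.
\]
The expectation to be bounded is
$\E[\theta\cdot\Lambda f\kappa]=\sum_j\E[\zeta_j\cdot\Lambda f\kappa]$, and
\[
 \zeta_j\cdot\Lambda f\kappa
 =\zeta_j\cdot\Lambda_jf_j\kappa_j+\zeta_j\cdot\Lambda_jf_j(\kappa-\kappa_j)
 +\zeta_j\cdot(\Lambda f-\Lambda_jf_j)\kappa.
\]
Since $\xi_j$ is centered, $\zeta_j$ may be replaced by $-h_jV_j^{-1}\xi_j$ in the
expectation of the first term. By \eqref{eq:kappa}, the first two terms therefore
contribute at most
\[
 C\sum_j\E[|\xi_j\cdot V_j^{-1}\Lambda_j|\,m(|\xi_j|)^2g_j;\G_j]\le Ct\eta\eta_iM.
\]
In the third term, write
\[
 \Lambda f-\Lambda_jf_j=
 \begin{cases}
 (\Lambda-\Lambda_j)f_j+\Lambda(f-f_j),&|a_j|\le1,\\
 (\Lambda-\Lambda_j)f+\Lambda_j(f-f_j),&|a_j|>1.
 \end{cases}
\]

\emph{The change in $f$.} By \eqref{eq:smalla}, \eqref{eq:sums} and the
Cauchy--Schwarz inequality,
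\[
 \sum_{|a_j|\le1}|\zeta_j\cdot\Lambda||f-f_j|
 \le C\omega g\,(\Lambda^\top V^{-1}\Lambda)^{1/2}(W+d)^{1/2}
 \le C\omega t\eta_iU^4g.
\]
The indices with $|a_j|>1$ contribute at most
\[
 C\sum_j\E[|\xi_j\cdot V_j^{-1}\Lambda_j|\,m(a_j)^2g_j;\G_j]\le Ct\eta\eta_iM.
\]

\emph{The change in $\Lambda$.} In both cases $\Lambda-\Lambda_j$ is multiplied by
a factor of size at most $C\min\{g,g_j\}$. Put $\beta_j=v\cdot\zeta_j$. Then
\[
 \zeta_j\cdot(\Lambda-\Lambda_j)=\E_v[\beta_j\{\psi(a,q)-\psi(a^\circ,q^\circ)\}].
\]
By \eqref{eq:SM} and \eqref{eq:sums},
\[
 a-a^\circ=(1-a_j)\beta_j,\qquad q^\circ-q=(1+q_j)\beta_j^2,\qquad
 \beta_j^2\le qh_j,\qquad \sum_j\beta_j^2=q.
\]
We change the two arguments of $\psi$ in turn, using \eqref{eq:psi} and
Lemma~\ref{lem:mom}. Since $|\beta_j|/(1+q)\le2\sqrt{h_j}\,m(|v|)$,
\begin{align*}
 \E_v|\beta_j\{\psi(a^\circ,q)-\psi(a^\circ,q^\circ)\}|
 &\le C(1+q_j)\sqrt{h_j}\,\E_v[\beta_j^2m(|v|)]\\
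 &\le C\eta_iq_j\sqrt{h_j}\le C\eta_i\phi(|\xi_j|).
\end{align*}
If $|a_j|>1$, then
\[
 \E_v|\beta_j\{\psi(a,q)-\psi(a^\circ,q)\}|
 \le C|a_j|\,\E_v[\beta_j^2\{m(a)+m(a^\circ)\}]\le C\eta_iU_j^3|a_j|h_j.
\]
With the weight $g_j$, these two bounds contribute at most $Ct\eta\eta_iM$ by
\eqref{eq:basic}. Finally,
\[
 \sum_{|a_j|\le1}\E_v|\beta_j\{\psi(a,q)-\psi(a^\circ,q)\}|
 \le C\omega\,\E_v\Bigl[\frac{q(|a|+\sqrt q)}{1+q}\Bigr]\le C\omega t\eta_iU^3.
\]
With the weight $g$, this contributes at most $C\omega t\eta_iM$.
\end{proof}

The next lemma controls the large values of $f''$ on $I$. It follows the
concentration inequality approach of \citet{CS}. Here the test function also
depends on the direction of $\theta$.

\begin{lemma}\label{lem:conc}
For $0\le y_1\le2t$,
\[
 \E\bigl[a_i^2\,m(D_i/\eta)\,g_i\kappa_i;\ |a_i|\le1,\
 |W_i-y_1|\le\eta+|D_i|\bigr]\le Ct\eta_iM.
\]
\end{lemma}

\begin{proof}
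We keep the conventions of the preceding proof. For a unit vector $e$, put
$\rho=m(\sqrt t\,|e\cdot v|+|v|)$ and $\ell=\eta+12\rho$. Let
$\operatorname{cl}(s)=\max\{-2,\min\{s,2\}\}$, and define
\[
 \Gamma(e,w)=\E_v\Bigl[(e\cdot v)^2\rho\,
 \operatorname{cl}\Bigl(\frac{w-y_1}\ell\Bigr)\Bigr],\qquad
 \Gamma_1(e,w)=\E_v\Bigl[(e\cdot v)^2\frac\rho\ell;\ |w-y_1|\le\ell\Bigr].
\]
As a function of $s=e\cdot v$, the integrand of $\Gamma$ has derivative at most
$C|s|\rho$ in absolute value, because $|s\,\partial_s\rho|\le\rho$.
Lemma~\ref{lem:mom} therefore gives
\begin{equation}\label{eq:Gam}
 |\Gamma|\le C\eta_i,\qquad 0\le\partial_w\Gamma\le C\eta_i/\eta,\qquad
 |\Gamma(e,w)-\Gamma(e',w)|\le C\eta_i|e-e'|.
\end{equation}

From now on $e$ and $e_j$ are the directions of $\theta$ and $\theta_j$, with a
fixed direction assigned to the zero vector. On the event in the lemma,
$W\le4t$, so $|\theta|\le4\sqrt t$ and $|D_i|\le12\rho$. The expectation in the
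lemma is thus at most $C\,\E[|\theta|^2\Gamma_1(e,W)g\kappa;W\le4t]$.

For real $b$, we have
$b\{\Gamma(e,w)-\Gamma(e,w-2b)\}\ge\min\{b^2,\eta^2\}\Gamma_1(e,w)$. On
$\{W\le4t,\kappa>0\}$ we have $\tau|\theta|\le C\eta$, and so
$\sum_j\min\{b_j^2,\eta^2\}\ge c\lambda|\theta|^2\ge c|\theta|^2$. It remains to
show that
\[
 \E\Bigl[g\kappa\sum_jb_j\{\Gamma(e,W)-\Gamma(e,W-2b_j)\}\Bigr]\le Ct\eta_iM.
\]
The part containing $\Gamma(e,W)$ satisfies this bound because $\sum_jb_j=W$. For
the other part, we use $\E[a_j\Gamma(e_j,W_j)g_j\kappa_j]=0$ and estimate
\[
 \Xi_j=|b_j\Gamma(e,W-2b_j)g\kappa-a_j\Gamma(e_j,W_j)g_j\kappa_j|.
\]
If $|a_j|>1$, then $|b_j|\le|a_j|$ and $\Xi_j\le C\eta_i\phi(a_j)g_j$. If
$|a_j|\le1$, then \eqref{eq:kappa}, \eqref{eq:SM} and \eqref{eq:smalla} give
\begin{gather*}
 |b_j-a_j|+|\kappa-\kappa_j|\le C|\xi_j|^2,\qquad
 |a_j||e-e_j|\le2|\xi_j||\theta-\theta_j|\le C|\xi_j|^2,\\
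 |a_j||D_j-2b_j|\le C\phi(|a_j|+|\xi_j|),\qquad
 |a_j||g-g_j|\le C(b_j^2+h_j)g.
\end{gather*}
By \eqref{eq:Gam}, in both cases
\[
 \Xi_j\le C\eta_i\bigl[\{|\xi_j|^2+\eta^{-1}\phi(|a_j|+|\xi_j|)\}g_j
 +(b_j^2+h_j)g\bigr]\one\{\kappa>0\}.
\]
Now sum over $j$ and use $\sum_j\E|\xi_j|^2\le t$, \eqref{eq:basic},
\eqref{eq:sums} and Lemma~\ref{lem:del}. This gives
$\sum_j\E\,\Xi_j\le Ct\eta_iM$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
We return to the full sample. By \eqref{eq:SM} and \eqref{eq:sums}, on
$\{\kappa>0\}$,
\[
 (W-d)f(W)-2Wf'(W)=\sum_iT_i,\qquad T_i=\tilde a_if(W)-2b_i^2f'(W).
\]
We have $|T_i|\le C(|a_i|+a_i^2+h_i)g_i$. By \eqref{eq:kappa},
Lemma~\ref{lem:mom} and the second bound of Lemma~\ref{lem:del},
\begin{equation}\label{eq:cut}
 \sum_i\E[|T_i|(\kappa-\kappa_i)]\le Ct\eta^2M.
\end{equation}
So it suffices to bound $\sum_i\E[T_i\kappa_i]$. Write
\begin{equation}\label{eq:T}
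 T_i=a_if(W_i)-a_ih_if(W_i)+\mathcal R_i,\qquad
 \mathcal R_i=\tilde a_i\{f(W)-f(W_i)\}-2b_i^2f'(W).
\end{equation}
After multiplication by $\kappa_i$, the first term has mean zero.
Lemma~\ref{lem:second} with $\psi_1$ bounds the mean of the second. For the
remainder, \eqref{eq:SM} gives
\begin{equation}\label{eq:rem}
 \mathcal R_i=-(3\tilde a_ih_i+a_i\tilde a_i^2+2h_i^2)f'(W)
 +\tilde a_i\int_{W_i}^W\{f'(w)-f'(W)\}\,dw.
\end{equation}
Let $y_1$ be the left endpoint of $I$. If $|a_i|\le1$, then \eqref{eq:rem} and
\eqref{eq:smalla} give
\[
 |\mathcal R_i|\le C\omega g_i\bigl[\phi(|a_i|+|\xi_i|)
 +a_i^2m(D_i/\eta)\one\{|W_i-y_1|\le\eta+|D_i|\}\bigr].
\]
If $|a_i|>1$, then $|b_i|\le|a_i|$ and $|D_i|\le5+4\{a_i^2/(1+q_i)-1\}_+$. Since
$W\le W_i+1$, we obtain from \eqref{eq:T} that
\[
 |\mathcal R_i|\le Cg_i\{\omega a_i^2+|a_i|m(\omega D_i)\}
 \le Cg_i\{\omega\phi(a_i)+a_i\psi_2(a_i,q_i)\}.
\]
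Apply \eqref{eq:basic}, Lemma~\ref{lem:conc}, and Lemma~\ref{lem:second} with
$\psi_2$ and with $g$ in place of $f$. They give
$\E[|\mathcal R_i|\kappa_i]\le Ct\eta_i(\omega+\eta)M$. Summing over $i$ and
using \eqref{eq:omega} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We adapt the argument of \citet{LSSX} for bounded thresholds, with an induction
on $n$ in the manner of \citet{Bolt}. Powers of $d$ may be lost here, because the
density of $\chi_d$ at $s\le\sqrt{0.6d}$ is at most $Ce^{-cd}s$.

Now $r=\sqrt d$ and $z=1$. Let $K_n$ be the best constant in the lemma over
arrays of at most $n$ vectors in $\R^d$ that satisfy \eqref{eq:A}. There is no
such array with $n=1$, so $K_1=0$. It suffices to prove that
$K_n\le C+K_{n-1}/2$. The case $\eps>c$ is trivial, and Step~2 covers
$\sqrt d/2\le x\le\sqrt d$. Let $A$ be a large constant chosen below. If
$\eta>(100Ad^4)^{-1}$, then monotonicity bounds the error for $x\le\sqrt d/2$ by
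$C\eps+Ce^{-cd}\le CA\eps$.

So assume $\eta\le(100Ad^4)^{-1}$. Then $\eps\le2\eta$, and \eqref{eq:lind} gives
$\sigma_i^2\le2\sqrt\eta$. After standardization, the array with $\xi_i$ deleted
satisfies \eqref{eq:A}, and its parameter $\eps$ is at most $4\eta$. Hence the
distribution functions of $\sqrt{W_i}$ and $\chi_d$ differ by at most
$\delta=4K_{n-1}\eta$ on $[0,\sqrt d)$.

Put $\varrho=Ad^3\eta$ and fix $u\in[\varrho,\sqrt d/2]$. Let $H(w)$ decrease from
$1$ to $0$, linearly in $\sqrt w$, over $u\le\sqrt w\le u+\varrho$. Take $F$ from
Lemma~\ref{lem:sol} with $t=d$ and $y_0=u^2$. Using a fixed smooth function of
$w/d$, split $F=f+\bar f$, where $f=0$ on $[d/2,\infty)$ and $\bar f=0$ on
$[0,0.4d]$. Lemma~\ref{lem:stein} with $\alpha=0$ applies to a constant multiple
of $\sqrt d\,\bar f$. So $\bar f$ contributes at most $C\eta$ to
$\E[\{H(W)-\E H(\chi_d^2)\}\kappa]$. The other part satisfies
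\[
 |f|\le\frac Cd,\qquad |f'|\le\frac C{w\vee u^2},\qquad
 |f''|\le\frac{Cd}{(w\vee u^2)^2}+\frac{C|H'|}w.
\]
Use the decomposition \eqref{eq:T} for this $f$. Since $b_i^2\le h_iW$,
\begin{equation}\label{eq:triv}
 |T_i|+|\mathcal R_i|\le C(|a_i|/d+h_i).
\end{equation}
As in \eqref{eq:cut}, replacing $\kappa$ by $\kappa_i$ costs
$Cd\eta^2\le C\eta$. The terms $a_ih_if(W_i)$ contribute at most $C\eta$ by
\eqref{eq:basic}. It remains to bound $\mathcal R_i$.

Suppose first that $W_i>0.6d$. Then $\mathcal R_i=0$ unless $D_i<-d/10$, which
forces $|a_i|\ge c\sqrt d$. By \eqref{eq:triv}, $|\mathcal R_i|\le C\phi(a_i)/d$,
and these terms contribute at most $C\eta$.

Now suppose that $W_i\le0.6d$. Put $s=|\xi_i|$ and $\bar R=\sqrt{W_i}\vee u$. If
$s>\bar R/(8\sqrt d)$, then \eqref{eq:triv} and $|a_i|\le2\bar Rs$ give
\[
 |\mathcal R_i|\le Cs^2\le C\sqrt d\,\phi(s)/m(\bar R).
\]
If $s\le\bar R/(8\sqrt d)$, then $s\le1$. From
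$(1-h_i)V_i^{-1}\preceq V^{-1}\preceq V_i^{-1}$ we get
\[
 |\sqrt W-\sqrt{W_i}|\le\sqrt{h_i}\,(1+\sqrt{W_i})\le4\sqrt d\,s\le\bar R/2.
\]
Thus $|D_i|\le C\sqrt d\,\bar Rs$, and $w\vee u^2\ge\bar R^2/4$ for $w$ between
$W_i$ and $W$. Equation \eqref{eq:rem} now gives
\[
 |\mathcal R_i|\le\frac{Cd^2s^3}{\bar R}
 +Cds^2m(s/\varrho)\one\{|\sqrt{W_i}-u|\le\varrho+4\sqrt d\,s\}.
\]
Comparison of $\sqrt{W_i}$ with $\chi_d$ shows that, for $v\ge0$,
\begin{gather*}
 \E[1/m(\bar R);W_i\le0.6d]\le Ce^{-cd}+\delta/\varrho,\\
 \PP(|\sqrt{W_i}-u|\le v,\ W_i\le0.6d)\le Ce^{-cd}v+2\delta.
\end{gather*}
Since $W_i$ is independent of $\xi_i$, we conclude that
\[
 \sum_i\E[|\mathcal R_i|\kappa_i;W_i\le0.6d]
 \le Cd^2(e^{-cd}+\delta/\varrho)\sum_i\E\phi(|\xi_i|)\le C\eta+C\delta/A.
\]

As $\PP(\kappa<1)\le\eta$, we have shown that
$|\E H(W)-\E H(\chi_d^2)|\le C\eta+C\delta/A$, with $C$ independent of $A$. For
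$2\varrho\le x\le\sqrt d/2$, the choices $u=x-\varrho$ and $u=x$ bound
$\one\{w<x^2\}$ from below and above, at a further cost
$Ce^{-cd}\varrho\le CA\eta$. Monotonicity covers $x<2\varrho$ at the same cost.
Therefore $K_n\le CA+CK_{n-1}/A$, and a large choice of $A$ completes the proof.
\end{proof}

\end{document}
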